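\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Spec{{\rm Spec}}
\def\Hom{{\rm Hom}}
\def\Lie{{\rm Lie}}
\def\ord{{\rm ord}}
\def\diag{{\rm diag}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\sF{{\cal F}}
\def\sG{{\cal G}}
\def\sO{{\cal O}}
\def\eps{\varepsilon}

\title{Words of infinite width in simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that Merzlyakov's theorem on the finiteness of verbal width in
linear algebraic groups does not extend to groups of rational points. Let $K$ be the
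field of rational functions in countably many variables over any field of characteristic
not 2. Every simply connected simple group not of type $G_2$, $F_4$ or $E_8$ has a
$K$-form $G$ such that all non-trivial words in the derived subgroup of a free group have
infinite width in $G(K)$. In particular, the norm 1 group of a quaternion algebra can have
infinite commutator width. For words in the second derived subgroup the result holds
for all simple groups.
\end{abstract}

\section*{Introduction}

Let $w$ be an element of the free group $\sF$ on $d$ generators. For a group $\Gamma$ we
write $w(\Gamma)$ for the subgroup generated by the values of $w$. The {\em $w$-length} of an
element of $w(\Gamma)$ is the least number of factors needed to express it as a product of
values of $w^{\pm1}$. The {\em width} of $w$ in $\Gamma$ is the supremum of these lengths.
For $w=[x,y]=xyx^{-1}y^{-1}$ one speaks of commutator length and commutator width.
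This paper answers the following question: if $G$ is a simple algebraic group over a
field $K$, must every word have finite width in $G(K)$? Here and below, `simple' means
absolutely almost simple. We refer to \cite{Seg} and \cite{GKP} for background.

When $K$ is algebraically closed, Merzlyakov \cite{Mer} proved finiteness for all linear
algebraic groups, and Borel's dominance theorem \cite{Bor} gives the bound 2 for semisimple
groups. Hui, Larsen, and Shalev \cite{HLS} showed that in a Chevalley group over any infinite
field each non-central element is a product of four values of any non-trivial word.
Much less is known for anisotropic groups. Compact connected semisimple Lie groups have
commutator width 1 by a theorem of Got\^o \cite{Got}, and Jaikin-Zapirain \cite{JZ} proved that
all words have finite width in compact $p$-adic analytic groups. Infinite commutator width
does occur over rings, for instance in $\SL(n,\C[x])$, see \cite{DV}. To our knowledge, no
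example was known for a semisimple group over a field. Merzlyakov's theorem is even
quoted at times with no hypothesis on the field, as in \cite{KKP}.

We show that the answer is negative. Let $k$ be a field with ${\rm char}(k)\neq2$, and let
$D$ be the quaternion algebra with generators $i^2=a$, $j^2=t$ over the rational function field
$K=k(a,t,u_1,u'_1,u_2,u'_2,\ldots)$. Then the element
\begin{equation}
\alpha_m=\prod_{l=1}^m\left[\frac{1+u_lj}{1-u_lj},\ \frac{1+u'_l\,ij}{1-u'_l\,ij}\right],
\qquad m\geq2, \label{ex}
\end{equation}
has commutator length at least $m/4$ in the group $\SL_1(D)$ of quaternions of norm 1,
see Corollary \ref{quat}. More generally, write $\sF'=[\sF,\sF]$ and $\sF''=[\sF',\sF']$.
Every split simple group has a $K$-form $G$ such that all non-trivial words in $\sF''$
have infinite width in $G(K)$. If $G$ is simply connected and not of type $G_2$, $F_4$ or
$E_8$, this is true for all non-trivial words in $\sF'$, see Theorem \ref{main}. Over
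rational function fields in finitely many variables the width grows at least linearly with
the number of variables (Corollary \ref{fg}).

The proof is an argument of Borsuk--Ulam type. We regard elements of $G(K)$ as rational maps
from a product of affine quadrics to the split group, equivariant for a finite group of
involutions. Anisotropy takes the place of compactness. A parity count of intersection
numbers shows that a small number of such maps can be specialised simultaneously into a
subgroup of fixed points, on which $w$ takes few values. We then construct a long product
of values of $w$ whose specialisations avoid these values.

Several ideas used here have precedents. An algebraic proof of the Borsuk--Ulam theorem
was given by Arason and Pfister \cite{AP}. Sch\"ulting \cite{Sch} and Swan \cite{Swa} used
obstructions that survive blowing up to bound from below the number of generators of ideals
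in Pr\"ufer rings. Our Proposition \ref{BU} is in the same spirit. The use of twisted bundles
to force long sums of commutators goes back to the $C^*$-algebras of Pedersen and Petersen
\cite{PP}. The groups $G$ are loop groups in the sense of Gille and Pianzola \cite{GP}, and we
prove their anisotropy by the fixed point method, cf.~\cite{RY}.

\section{Preliminaries}

\subsection{Valuations and intersection numbers}

A semisimple group over a field is {\em anisotropic} if it has no proper parabolic subgroup
defined over that field. The proper parabolic subgroups of a semisimple group scheme are
parameterised by a projective scheme over the base \cite[Exp.~XXVI, \S3]{SGA}. Hence, over
a valuation ring, anisotropy of the closed fibre implies anisotropy of the generic fibre.
We need the following known result.

\begin{prop} \label{BTR}
Let $R$ be a discrete valuation ring with fraction field $E$. If $\sG$ is a semisimple
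group scheme over $R$ with anisotropic closed fibre, then $\sG(E)=\sG(R)$.
\end{prop}
{\em Proof.} Since $\sG$ is affine and $R=E\cap\widehat R$, we can assume that $R$ is complete.
The generic fibre is anisotropic, and the assertion is the form for group schemes of the
theorem of Bruhat, Tits, and Rousseau, see \cite{Pra} and \cite{Guo}. \hfill$\Box$

\medskip

Let $F$ be a field. We call a field extension $E/F$ {\em odd} if $E$ has a valuation ring
containing $F$ whose residue field has finite odd degree over $F$.

Let $L_1,\ldots,L_n$ be line bundles on an integral projective $F$-scheme $Z$ of dimension
$n$. Their intersection number $(L_1\cdots L_n\cdot Z)$ does not change when $Z$ is replaced by
its normalisation. For $n=0$ it is the degree $[F(Z):F]$. If $n>0$, $Z$ is normal, and $s$ is a
non-zero rational section of $L_1$, then
\begin{equation}
(L_1\cdots L_n\cdot Z)=\sum_{Z'}\ord_{Z'}(s)\,(L_2\cdots L_n\cdot Z'), \label{int}
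\end{equation}
where $Z'$ ranges over the prime divisors of $Z$, see \cite[Chapter 2]{Ful}.

\begin{lem} \label{odd}
If $(L_1\cdots L_n\cdot Z)$ is odd, then the extension $F(Z)/F$ is odd.
\end{lem}
{\em Proof.} This is clear for $n=0$. For $n>0$ we can assume that $Z$ is normal. By
(\ref{int}), the number $(L_2\cdots L_n\cdot Z')$ is odd for some $Z'$, so $F(Z')/F$ is odd by
induction. Compose the discrete valuation $\ord_{Z'}$ with the resulting valuation of its
residue field $F(Z')$. \hfill$\Box$

\subsection{A group of commuting involutions} \label{inv}

From now on $k$ is a field with ${\rm char}(k)\neq2$, and $G_0$ is a split simple group over $k$.
Fix a split maximal torus $T$, with root lattice $\Lambda$ and simple roots
$\beta_1,\ldots,\beta_r$, and the corresponding homomorphisms $\varphi_i\colon\SL(2)\to G_0$.
Unless the type is $G_2$, $F_4$ or $E_8$, some simple root has coefficient 1 in the highest
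root, and we take it to be $\beta_1$. Put $\varphi=\varphi_1$ and
$$h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Thus $h^2=1$, $e^2=-1$, and $he=-eh$.

Let $\theta$ be the Chevalley involution of $G_0$. It inverts $T$ and satisfies
$\theta(\varphi_i(X))=\varphi_i(eXe^{-1})$. Let $\mu=\Hom(\Lambda,\{\pm1\})$ be the 2-torsion
subgroup of the adjoint torus, acting on $G_0$ by conjugation. An element $\sigma\in\mu$ sends
$\varphi_i(X)$ to $\varphi_i(hXh^{-1})$ if $\sigma(\beta_i)=-1$, and fixes it otherwise. So $\mu$
commutes with $\theta$, and we get a group of automorphisms
$$A=\langle\theta\rangle\times\mu\cong(\Z/2)^{r+1}.$$
Let $H=G_0^\mu$ be the subgroup fixed by $\mu$. Each root is conjugate to a simple root under the
Weyl group, so no root lies in $2\Lambda$. Therefore
\begin{equation}
\Lie(G_0)^\mu=\Lie(T),\qquad \Lie(G_0)^A=0. \label{lie}
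\end{equation}
In the next two lemmas $\Omega$ is an algebraically closed field containing $k$.

\begin{lem} \label{par}
No proper parabolic subgroup of $G_{0,\Omega}$ is stable under $A$.
\end{lem}
{\em Proof.} Suppose that $Q$ is such a subgroup. The determinant of the adjoint action of $Q$ on
$\Lie(Q)$ is a non-trivial $A$-invariant character. It is a positive multiple of a primitive
element $\chi$ of the character lattice of $Q$, and $\chi$ is also $A$-invariant. This lattice is
saturated in the character lattice of a maximal torus of $Q$, being the orthogonal complement of
a set of coroots. Hence $d\chi\neq0$. Averaging over $A$ a vector of $\Lie(Q)$ on which $d\chi$ is
non-zero, we obtain a non-zero $A$-invariant vector. This contradicts (\ref{lie}).
\hfill$\Box$

\begin{lem} \label{fix}
Assume that one of the following conditions holds:

{\rm (a)} $w\in\sF'$, and $G_0$ is simply connected and not of type $G_2$, $F_4$ or $E_8$;

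{\rm (b)} $w\in\sF''$.

\noindent If $X\in\SL(2)(\Omega)$ and $\varphi(X)\in w(H(\Omega))$, then $X=\pm1$.
\end{lem}
{\em Proof.} (a) Define $\sigma\in\mu$ by $\sigma(\beta_1)=-1$ and $\sigma(\beta_i)=1$ for $i>1$.
The coefficient of $\beta_1$ in any root is $0$ or $\pm1$, so the roots on which $\sigma$ is
trivial are those spanned by $\beta_2,\ldots,\beta_r$. The fixed subgroup of a semisimple
automorphism of a simply connected semisimple group is connected \cite[Theorem 8.1]{Ste}.
Thus $M=G_0^\sigma$ is the Levi subgroup with simple roots $\beta_2,\ldots,\beta_r$. The first
fundamental weight extends to a character $\omega$ of $M$, and
$\omega(\varphi(\diag(z,z^{-1})))=z$. In particular, $\varphi$ is injective.

Since $H\subset M$ and $w\in\sF'$, we have $\varphi(X)\in M(\Omega)$ and $\omega(\varphi(X))=1$.
The first condition says that $X$ commutes with $h$, so $X$ is diagonal. The second then gives
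$X=1$.

(b) It is enough to show that $H(\Omega)$ is metabelian, for then $\varphi(X)=1$. By (\ref{lie}), the
identity component of $H$ is $T$, so $H(\Omega)/T(\Omega)$ is a subgroup of the Weyl group. Its
elements centralise $\mu$, hence act on $\Lambda$ by matrices congruent to 1 modulo 2. The
square of such a matrix is congruent to 1 modulo 4 and has finite order, so it equals 1 by
Minkowski's lemma. Thus $H(\Omega)/T(\Omega)$ has exponent at most 2, and is abelian.
\hfill$\Box$

\medskip

The algebra $k[G_0]$ is generated by finitely many eigenfunctions of $A$. Fix such generators, and
let $f_1,\ldots,f_\nu$ be those that are not $\mu$-invariant. A point of $G_0$ lies in $H$ if and
only if $f_1,\ldots,f_\nu$ vanish at it. For $G_0=\SL(2)$ we can take $\nu=2$, using the sum and
the difference of the off-diagonal entries.

\section{A Borsuk--Ulam theorem for anisotropic groups} \label{S2}

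\subsection{A family of anisotropic groups}

Fix an integer $N\geq1$ and a field $k'$ containing $k$. Consider the field of iterated Laurent
series
$$F=k'((a))((b_0))\cdots((b_N))((\eps_r))\cdots((\eps_1)).$$
Let $v$ be its henselian valuation with residue field $k'$. The values of $a$, the $b_l$, and the
$\eps_i$ form a basis of the value group. Let $\ord$ be the $\eps_1$-adic valuation, with
$\ord(\eps_1)=1$. It is a coarsening of $v$. Both valuations extend uniquely to finite extensions
of $F$, and we keep the same notation for the extensions.

Put
$$q(x_0,\ldots,x_N)=b_0x_0^2+\ldots+b_Nx_N^2.$$
Let $P=(\P^N_F)^r$, and let $P^0\subset P$ be the open subset where $q$ is non-zero in each of
the $r$ factors. Let $Y$ be the $F$-scheme
$$Y=\Spec\big(F(\sqrt a)\big)\times_F
\big\{(y_1,\ldots,y_r)\in(\A^{N+1}_F)^r\ :\ q(y_i)=\eps_i,\ i=1,\ldots,r\big\}.$$
We write $y_i=(y_{i0},\ldots,y_{iN})$. Let $\theta$ act on $Y$ by changing the sign of $\sqrt a$,
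and let $\sigma\in\mu$ act by $y_i\mapsto\sigma(\beta_i)y_i$. Then the natural map $Y\to P^0$ is
an $A$-torsor. Twisting $G_0$ by this torsor gives a semisimple group scheme $\sG$ over $P^0$.
For a $P^0$-scheme $S$, the group $\sG(S)$ consists of the $A$-equivariant $k$-morphisms
$Y\times_{P^0}S\to G_0$.

\begin{lem} \label{an}
Let $\kappa/F$ be a finite extension of odd degree.

{\rm (i)} For any $(x_0,\ldots,x_N)\in\kappa^{N+1}$, the non-zero terms $b_lx_l^2$ have pairwise
distinct values under $v$. In particular, $P(\kappa)=P^0(\kappa)$.

{\rm (ii)} For any $x\in P(\kappa)$, the fibre $Y_x$ is the spectrum of a field $\kappa'$, and the
group $\sG_x$ is anisotropic.
\end{lem}
{\em Proof.} (i) We have $[\kappa:F]\,v(\kappa^\times)\subset v(F^\times)$. As the degree is odd,
the values of $a$, the $b_l$, and the $\eps_i$ are linearly independent in
$v(\kappa^\times)/2v(\kappa^\times)$. This gives (i).

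(ii) Represent $x$ by vectors $x^{(1)},\ldots,x^{(r)}\in\kappa^{N+1}$, and put
$\tau_i=\eps_i/q(x^{(i)})$. Then $Y_x$ is the spectrum of the algebra $\kappa'$ obtained from
$\kappa$ by adjoining square roots of $a,\tau_1,\ldots,\tau_r$, and
\begin{equation}
y_i=\sqrt{\tau_i}\,x^{(i)}. \label{y}
\end{equation}
By (i), $v(\tau_i)$ is congruent modulo $2v(\kappa^\times)$ to $v(\eps_i)+v(b_l)$ for some $l$.
So the values of $a,\tau_1,\ldots,\tau_r$ are independent modulo $2v(\kappa^\times)$. It follows
that $\kappa'$ is a totally ramified field extension of $\kappa$. Its Galois group $A$ therefore
acts trivially on the residue field.

A proper parabolic subgroup of $\sG_x$ gives an $A$-equivariant morphism from $\Spec(\kappa')$ to
the projective $k$-scheme of proper parabolic subgroups of $G_0$. This morphism extends to the
valuation ring of $\kappa'$, and its reduction is a point fixed by $A$. By Lemma \ref{par} there
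is no such point. \hfill$\Box$

\begin{cor} \label{an2}
If $E/F$ is odd and $x\in P(E)$, then $x\in P^0(E)$ and $\sG_x$ is anisotropic.
\end{cor}
{\em Proof.} Let $R\supset F$ be a valuation ring of $E$ whose residue field has odd degree over
$F$. The point $x$ extends to an $R$-point of $P$. By Lemma \ref{an}, this is an $R$-point of
$P^0$, and the pullback of $\sG$ to $R$ has anisotropic closed fibre. \hfill$\Box$

\subsection{Specialisation into the fixed subgroup}

\begin{prop} \label{BU}
Let $g_1,\ldots,g_m\in\sG(F(P))$, where $m\nu\leq N$. There is a valuation ring $R$ of $F(P)$,
containing $F$, with the following properties.

{\rm (i)} The residue field $\kappa$ of $R$ has finite odd degree over $F$. Thus $R$ determines a
point $x\in P^0(\kappa)$, and $Y_x=\Spec(\kappa')$ as in Lemma \ref{an}.

{\rm (ii)} The elements $g_1,\ldots,g_m$ belong to $\sG(R)$, and their reductions in
$\sG_x(\kappa)\subset G_0(\kappa')$ belong to $H(\kappa')$.
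\end{prop}
{\em Proof.} Let $\psi$ be a character of $A$. Define $e_0,\ldots,e_r\in\{0,1\}$ by
$\psi(\theta)=(-1)^{e_0}$ and $\psi(\sigma)=\prod_i\sigma(\beta_i)^{e_i}$ for $\sigma\in\mu$. The
$\psi$-eigenfunctions on $Y$ form a line bundle on $P^0$. It is isomorphic to the restriction of
$\sO_P(e_1,\ldots,e_r)$: a multihomogeneous function $p$ of this multidegree corresponds to
$(\sqrt a)^{e_0}p(y_1,\ldots,y_r)$.

Applying $f_1,\ldots,f_\nu$ to each of the $m$ factors of $\sG^m$, we thus obtain morphisms of
$P^0$-schemes
$$\rho_n\colon\sG^m\longrightarrow L_n|_{P^0},\qquad n=1,\ldots,m\nu.$$
Here each $L_n$ is a line bundle $\sO_P(e_1,\ldots,e_r)$ with $e_i\in\{0,1\}$ not all zero. We
need a specialisation of $g=(g_1,\ldots,g_m)$ at which all the $\rho_n$ vanish.

Let $\ell_1,\ldots,\ell_r$ be the hyperplane classes of the factors of $P$. Each $c_1(L_n)$ is a
linear form in the $\ell_i$ which is non-zero modulo 2. So the product of these $m\nu$ forms
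contains a monomial $\ell_1^{n_1}\cdots\ell_r^{n_r}$ with odd coefficient. We have
$n_i\leq m\nu\leq N$. For each $i$, append to the list of the $L_n$ a further $N-n_i$ copies of the
$i$-th hyperplane bundle. We obtain line bundles $L_1,\ldots,L_{rN}$ whose intersection number
on $P$ is this odd coefficient.

Starting from $Z_0=P$ and $g^{(0)}=g$, we construct for $n=1,\ldots,rN$ a normal integral
projective scheme $Z_n$ over $P$, with generic point over $P^0$, and an element
$g^{(n)}\in\sG(F(Z_n))^m$, such that:
\begin{itemize}
\item $Z_n$ is the normalisation of a prime divisor $Z'\subset Z_{n-1}$, and
$(L_{n+1}\cdots L_{rN}\cdot Z_n)$ is odd;
\item $g^{(n-1)}$ is regular at the generic point of $Z'$, with reduction $g^{(n)}$;
\item $\rho_n(g^{(n)})=0$ if $n\leq m\nu$.
\end{itemize}
Suppose that $Z_{n-1}$ and $g^{(n-1)}$ are given. If $n\leq m\nu$ and $\rho_n(g^{(n-1)})\neq0$, put
$s=\rho_n(g^{(n-1)})$. Otherwise let $s$ be any non-zero rational section of $L_n$ on $Z_{n-1}$.
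By (\ref{int}) there is a prime divisor $Z'$ for which both $\ord_{Z'}(s)$ and
$(L_{n+1}\cdots L_{rN}\cdot Z')$ are odd. By Lemma \ref{odd} the extension $F(Z')/F$ is odd. By
Corollary \ref{an2}, the generic point of $Z'$ lies over $P^0$, and $\sG$ is anisotropic over
$F(Z')$. Proposition \ref{BTR} now shows that $g^{(n-1)}$ is regular at this point.

Let $n\leq m\nu$. The section $\rho_n(g^{(n-1)})$ is then regular along $Z'$. It is either zero or
of odd order along $Z'$, so in both cases it vanishes on $Z'$. This completes the construction.

Let $R$ be the valuation ring of the composite of these $rN$ discrete valuations. Its residue
field $F(Z_{rN})$ has odd degree over $F$. Since $\sG$ is affine over $P^0$, we have
$g\in\sG(R)^m$, with reduction $g^{(rN)}$. The vanishing of $\rho_n$ is preserved by all later
reductions, so every $\rho_n$ vanishes at $g^{(rN)}$. \hfill$\Box$

\section{Verbal width}

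\subsection{Main theorem}

We first construct the factors of our long products. For a $(2\times2)$-matrix $\xi$ of trace 0
with $1-\xi$ invertible, write
$$c(\xi)=(1+\xi)(1-\xi)^{-1}.$$
This is the Cayley transform, a birational map from $\Lie(\SL(2))$ to $\SL(2)$.

Let $a,b,y$ be independent variables over $k$. Denote by a bar the automorphism of
$k(\sqrt a,b,y)$ that changes the sign of $\sqrt a$. Let $\Gamma$ be the group of matrices
$X(y)\in\SL(2)\big(k(\sqrt a,b)(y)\big)$ that are regular at $y=0$ and satisfy
\begin{equation}
X(-y)=hX(y)h^{-1},\qquad \overline X=eXe^{-1}. \label{eq}
\end{equation}
The matrices $\sqrt a\,h$, $ye$, and $y\sqrt a\,he$ satisfy (\ref{eq}). If $\xi$ is a linear
combination of them over $k(a,b)$, then $\det(1-\xi)$ is non-zero at $y=0$, because $a$ is not a
square in $k(a,b)$. Hence $c(\xi)\in\Gamma$.

\begin{lem} \label{block}
Let $w\in\sF'$ be non-trivial. There is an element $\Phi(b,y)\in w(\Gamma)$ of $w$-length at most
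$4$ whose expansion at $y=0$ has the form
\begin{equation}
\Phi(b,y)=1+b\,y^{2s}\lambda+O(y^{2s+1}), \label{exp}
\end{equation}
where $s\geq1$ and $\lambda$ is a non-zero matrix over $k(\sqrt a)$.
\end{lem}
{\em Proof.} The $k(a)$-span of $\sqrt a\,h$, $ye$, $y\sqrt a\,he$ is Zariski dense in
$\Lie(\SL(2))$. The map $w\colon\SL(2)^d\to\SL(2)$ is dominant by \cite[Theorem B]{Bor}. So we can
choose $\xi_1,\ldots,\xi_d$ in this span with $W=w(c(\xi_1),\ldots,c(\xi_d))\neq1$. At $y=0$ the
matrices $c(\xi_i)$ are diagonal, hence $W(0)=1$. Thus
$$W=1+y^n\eta+O(y^{n+1}),$$
where $n\geq1$ and $\eta$ is a non-zero matrix of trace 0 over $k(\sqrt a)$.

The matrices $e$ and $\sqrt a\,he$ generate the matrix algebra, and $\eta$ is not scalar. So one of
them, say $\xi$, does not commute with $\eta$. We have
\begin{equation}
[W,c(by\xi)]=1+2b\,y^{n+1}(\eta\xi-\xi\eta)+O(y^{n+2}). \label{br}
\end{equation}
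The left-hand side is the product of $W$ and a conjugate of $W^{-1}$. If $n$ is odd, we take it
as $\Phi$. If $n$ is even, we first replace $W$ by $[W,c(y\xi)]$. By (\ref{br}) with $b=1$, this
replaces $n$ by $n+1$, and we are in the previous case. \hfill$\Box$

\medskip

Let $K=k(a,t_1,\ldots,t_r,z_1,z_2,\ldots)$ be the field of rational functions in countably many
variables. Identify $A$ with the Galois group of $K(\sqrt a,\sqrt{t_1},\ldots,\sqrt{t_r})/K$ as
follows: $\theta$ changes the sign of $\sqrt a$ only, and $\sigma\in\mu$ fixes $\sqrt a$ and
multiplies $\sqrt{t_i}$ by $\sigma(\beta_i)$. Let $G$ be the twist of $G_0$ by this Galois
extension. It is a form of $G_0$ defined over $k(a,t_1,\ldots,t_r)$, and it does not depend
on $w$.

\begin{theo} \label{main}
Let $k$ be a field with ${\rm char}(k)\neq2$, let $G_0$ be a split simple group over $k$, and let
$K$ and $G$ be as above.

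{\rm (i)} If $G_0$ is simply connected and not of type $G_2$, $F_4$ or $E_8$, then every
non-trivial word $w\in\sF'$ has infinite width in $G(K)$. In particular, $G(K)$ has infinite
commutator width.

{\rm (ii)} For arbitrary $G_0$, every non-trivial word $w\in\sF''$ has infinite width in $G(K)$.

\noindent More precisely, in both cases, for every $N\geq1$ there is an element of $w(G(K))$ whose
$w$-length lies between $(N+1)/(d\nu)$ and $4(N+1)$.
\end{theo}
{\em Proof.} Fix $N$. Rename the first $N+1+rN$ of the variables $z_1,z_2,\ldots$ as
$b_0,\ldots,b_N$ and $x_{il}$, where $1\leq i\leq r$ and $1\leq l\leq N$. Let $k'$ be the field
generated over $k$ by the remaining $z_n$. Put
$$x_{i0}=1,\qquad y_{il}=x_{il}\sqrt{t_i},\qquad \eps_i=t_i\,q(x_{i0},\ldots,x_{iN}).$$
The elements $a$, $b_l$, $\eps_i$, and $x_{il}$ with $l\geq1$ are algebraically independent over $k'$
and generate $K$. In the notation of \S\ref{S2} we therefore have an embedding $K\subset F(P)$,
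under which the $x_{il}$ become affine coordinates on $P$ and the $y_{il}$ become the coordinates
on $Y$. It identifies $G_{F(P)}$ with the generic fibre of $\sG$.

By (\ref{eq}), the substitution $(b,y)\mapsto(b_l,y_{1l})$ followed by $\varphi$ is a homomorphism
$\Gamma\to G(K)$. Take $\Phi$ as in Lemma \ref{block} and define
\begin{equation}
\alpha=\prod_{l=0}^N\Phi(b_l,y_{1l}). \label{alpha}
\end{equation}
Then $\varphi(\alpha)$ lies in $w(G(K))$ and has $w$-length at most $4(N+1)$.

Suppose that $\varphi(\alpha)$ is a product of $n$ values of $w^{\pm1}$ on $G(K)$, where
$nd\nu\leq N$. Apply Proposition \ref{BU} to the $nd$ arguments of these values. We obtain $R$,
$\kappa$, $x$, $\kappa'$, and the point $\eta\colon\Spec(\kappa')=Y_x\to Y$. We claim that $\alpha$,
viewed as a rational map from $Y$ to $\SL(2)$, is regular at $\eta$, and that
$\alpha(\eta)\neq\pm1$.

Let $\eta_l\in\kappa'$ be the value of $y_{1l}$ at $\eta$. By (\ref{y}) we can write
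$\eta_l=\sqrt\tau\,x_l$ with $\tau\in\kappa^\times$ and $x_l\in\kappa$. By Lemma \ref{an} (i), the
non-zero terms of the sum $\sum_lb_l\eta_l^2=\eps_1$ have distinct values under $v$. So $v(\eps_1)$
is the least of these values. Since $\ord(b_l)=0$, we get
$$\min_l\,\ord(\eta_l)=\tfrac12.$$
The same lemma, applied to $(x_0^s,\ldots,x_N^s)$, then gives
\begin{equation}
\ord\Big(\sum_{l=0}^Nb_l\eta_l^{2s}\Big)=s. \label{lead}
\end{equation}
The valuation $\ord$ is trivial on $k(\sqrt a,b_0,\ldots,b_N)$. Hence a rational function of $y$
over this field which is regular at $0$ is also regular at $\eta_l$, and its value there has
non-negative order. It follows that $\alpha$ is regular at $\eta$. By (\ref{exp}), all entries of
$$\alpha(\eta)-1-\Big(\sum_{l=0}^Nb_l\eta_l^{2s}\Big)\lambda$$
have order at least $s+\frac12$. In view of (\ref{lead}), the matrix $\alpha(\eta)-1$ is non-zero
and its entries have positive order. This proves the claim.

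Now reduce the expression for $\varphi(\alpha)$ modulo the maximal ideal of $R$. As $\alpha$ is
regular at $\eta$, the reduction of $\varphi(\alpha)$ is $\varphi(\alpha(\eta))$. The reductions of
all the arguments lie in $H(\kappa')$. So $\varphi(\alpha(\eta))\in w(H(\kappa'))$, and
$\alpha(\eta)=\pm1$ by Lemma \ref{fix}. This contradicts the claim. Therefore
$nd\nu\geq N+1$. \hfill$\Box$

\subsection{Quaternion algebras}

\begin{cor} \label{quat}
Let $k$ be a field with ${\rm char}(k)\neq2$, and let $D$ be the quaternion algebra $(a,t)$ over
$K=k(a,t,u_1,u'_1,u_2,u'_2,\ldots)$.

{\rm (i)} Every non-trivial word in $\sF'$ has infinite width in $\SL_1(D)$.

{\rm (ii)} For $m\geq2$, the element $\alpha_m$ given by $(\ref{ex})$ has commutator length at least
$m/4$ in $\SL_1(D)$.

{\rm (iii)} Every non-trivial word in $\sF''$ has infinite width in $D^\times$.
\end{cor}
{\em Proof.} Put $t_1=-tu_1^2$. The formulae $i=\sqrt a\,h$ and $u_1j=\sqrt{t_1}\,e$ identify $D$
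with the twist of the matrix algebra by $K(\sqrt a,\sqrt{t_1})/K$. Thus $G(K)=\SL_1(D)$ for
$G_0=\SL(2)$, and $G(K)=D^\times/K^\times$ for $G_0=\PGL(2)$. Width does not increase on passing
to a quotient group, so (i) and (iii) follow from Theorem \ref{main}.

For (ii), let $N=m-1$, and put $x_{1l}=u_{l+1}/u_1$ and $b_l=u'_{l+1}/u_{l+1}$ for
$l=0,\ldots,N$. Let $k'$ be generated by $u_1$ and the $u_l,u'_l$ with $l>m$. Then $\alpha_m$ is the
element (\ref{alpha}) attached to
$$\Phi(b,y)=\big[c(ye),\,c(by\sqrt a\,he)\big]=1+8\sqrt a\,b\,y^2h+O(y^3).$$
This has the form (\ref{exp}), so the proof of the theorem applies with $d=\nu=2$.
\hfill$\Box$

\begin{rem}{\rm
Simple connectedness cannot be omitted from Theorem \ref{main} (i). Indeed, each element of
$\SL_1(D)$ lies in a quadratic subfield of $D$. By Hilbert's Theorem 90 it equals $z/\bar z$, where
$\bar z$ is the conjugate of $z$ in this subfield. By the Skolem--Noether theorem
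$\bar z=gzg^{-1}$ for some $g\in D^\times$, so $z/\bar z=[z,g]$. Thus $D^\times$ and
$D^\times/K^\times$ have commutator width 1.}
\end{rem}

\subsection{Complements}

Over finitely generated fields there is no bound for the width that depends only on the word
and the type of the group.

\begin{cor} \label{fg}
Let $G$ and $w$ be as in either part of Theorem \ref{main}. For $N\geq1$ put
$K_N=k(a,t_1,\ldots,t_r,z_1,\ldots,z_{(r+1)N+1})$. The width of $w$ in $G(K_N)$ is at least
$(N+1)/(d\nu)$.
\end{cor}
{\em Proof.} The element $\varphi(\alpha)$ given by (\ref{alpha}) belongs to $w(G(K_N))$. Its
$w$-length in $G(K_N)$ is at least its $w$-length in $G(K)$. \hfill$\Box$

\medskip

Over an algebraically closed field, verbal subgroups are Zariski closed \cite{Mer}. Over other
fields they need not even be first-order definable.

\begin{cor}
Let $G$ and $w$ be as in either part of Theorem \ref{main}, and let $K^*$ be an
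$\aleph_1$-saturated elementary extension of $K$. Then $w(G(K^*))$ is not definable in the field
$K^*$, even with parameters.
\end{cor}
{\em Proof.} For each $n$, the elements of $w$-length at most $n$ form a definable set. These sets
increase strictly with $n$ over $K$, hence also over $K^*$. In an $\aleph_1$-saturated structure,
the union of a strictly increasing sequence of definable sets is not definable. \hfill$\Box$

\medskip

Our argument does not treat characteristic 2, words outside $\sF'$, or the commutator word in
types $G_2$, $F_4$, $E_8$. Nor does it decide whether the width can be infinite when $K$ is finitely
generated, or when $G(K)$ modulo its centre is simple as an abstract group.

\end{document}
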